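# Fundamental cluster variables are braid root vectors: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that, in finite type, the fundamental variables of the quantum cluster algebra of a positive braid word are given by the braid group action on the bosonic extension. We give a short proof that uses no previously known cluster structure, no canonical basis and no categorification. A one-line recursion produces the initial cluster, and a rank-two identity shows that a braid operator changes this cluster by mutations. The proof extends to every symmetrizable type.

## 1. Introduction

Let $C$ be a symmetrizable generalized Cartan matrix indexed by a finite set $J$, and let $\mathbf i=(i_1,\dots,i_\ell)$ be any word in $J$. Two lists of elements are attached to $\mathbf i$ (see §2):

- the *fundamental variables* $W_1,\dots,W_\ell$ of the quantum cluster algebra $\mathcal A(\mathbf i)$ of a double Bott–Samelson cell;
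- the *root vectors* $P_k=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k,0})$ in the bosonic extension $\widehat A$.

In finite type, $\mathbf i$ is a prefix of a word $\boldsymbol\zeta$ for a power $\Delta^{4n}$ of the Garside element. Another word for $\Delta^{4n}$ is $\mathbf c^{2nh}$, where $\mathbf c$ is a Coxeter word and $h$ is the Coxeter number. This gives maps
$$\mathcal A(\mathbf i)\subset\mathcal A(\boldsymbol\zeta)\xrightarrow{\ \mu^*\ }\mathcal A(\mathbf c^{2nh})\xrightarrow{\ \kappa\ }\widehat A .$$
Here $\mu^*$ comes from the mutations attached to braid moves, and $\kappa$ comes from the presentations of Hernandez–Leclerc [HL] and Jang–Lee–Oh [JLO]. The main theorem of [Q2] is the following.

**Qin's theorem** ([Q2, Theorems 1.4 and 6.6]). *In finite type, $\kappa\mu^*(W_k)=P_k$ for all $k$.*

The seed of a signed word is mutation equivalent to that of an ordinary word, which defines its fundamental variables. So ordinary words are the general case.

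We deduce Qin's theorem from two statements. Put $\Bbbk=\mathbb Z[q^{\pm1/2}]$.

**Theorem A.** *For every symmetrizable $C$ and every word $\mathbf i$, there is an injective $\Bbbk$-algebra homomorphism $\kappa_{\mathbf i}:\mathcal A(\mathbf i)\to\widehat A$ with $\kappa_{\mathbf i}(W_k)=P_k$ for all $k$. Moreover, $\mathcal A(\mathbf i)$ equals its upper cluster algebra and has the $\Bbbk$-basis $\{W_1^{n_1}\cdots W_\ell^{n_\ell}: n_k\ge0\}$.*

**Theorem B.** *In finite type, if $\mathbf i$ and $\mathbf i'$ differ by a braid move, then $\kappa_{\mathbf i'}=\kappa_{\mathbf i}\,\mu^*$.*

### Previous work

Qin's proof uses the quantum cluster structure of quantum unipotent subgroups, the theorem that their cluster variables lie in the dual canonical basis, and the geometry of Shen–Weng [SW]. It shows that the algebra generated by the $P_k$ is a quantum cluster algebra, as conjectured by Oh–Park [OP].

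In type $ADE$, this cluster structure was also obtained by Kashiwara–Kim–Oh–Park [KKOP3] through monoidal categorification, and by Bi [Bi1] through global bases.

The most general result is due to Bi [Bi2]. He constructs the integral cluster structure in every symmetrizable type, the generality proposed in [Q2, Conjecture 1.7]. He thickens $\mathbf i$ to a reduced word for a larger Kac–Moody algebra. He then uses the straightening law for the $P_k$, the theory of CGL extensions, and the Goodearl–Yakimov cluster structure theorem [GY2].

The last sentence of Theorem A is due to Qin [Q1] and is reproved here. Versions of Theorem B appear in [FHOO], [LO], [Q2] and [Bi1].

### What is new

The contribution is the proof. Theorem A needs only the basic facts (F1) and (F2) about $\widehat A$ and the general facts (F3) about quantum seeds, all stated in §2. It needs no straightening law, reduced word or auxiliary Kac–Moody algebra. Its core is §§3–4. Theorem B is proved without computing the mutation sequences of types $B_2$ and $G_2$. We do not treat the further results on categorification and canonical bases in the papers above.

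Several ideas are borrowed. Our recursion is a form of Cauchon's deleting derivations [Ca], whose link with quantum minors is known for reduced words [GeY, LY]. We apply it to the generators of $\widehat A$ instead of the root vectors, and it then has a single correction term. The perturbation in Lemma 2 is modelled on the Feigin homomorphism [Be]. Induction on the first letter is also used by Qin.

## 2. Definitions and quoted facts

Write $C=(c_{ab})$, $(\alpha_a,\alpha_b)=d_ac_{ab}$, $(\varpi_a,\alpha_b)=d_a\delta_{ab}$, $q_a=q^{d_a}$ and $K=\mathbb Q(q^{1/2})$.

If $zz'=q^{r}z'z$, write $\lambda(z,z')=r$. For pairwise $q$-commuting elements put
$$[z_1\cdots z_n]=q^{-\frac12\sum_{r<s}\lambda(z_r,z_s)}z_1\cdots z_n .$$
This normalized product is commutative and associative, so we may write fractions inside brackets.

### The bosonic extension

Let $a\neq b$ and $n=-c_{ab}$. For elements $x,z$ of a $K$-algebra, define
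$$z_0=z,\qquad z_{j+1}=xz_j-q_a^{\,n-2j}z_jx, \tag{1}$$
$$S_{ab}(x,z)=z_{n+1},\qquad \tau_{ab}(x,z)=\frac{z_n}{q_a^{n/2}(q_a^{-1}-q_a)^n\,[n]_{q_a}!}.$$
By the $q$-binomial theorem, $S_{ab}$ is the quantum Serre polynomial, and $z_n/[n]_{q_a}!=\sum_{r+s=n}(-q_a)^rx^{(s)}zx^{(r)}$.

The $K$-algebra $\widehat A$ has generators $f_{a,m}$ for $a\in J$, $m\in\mathbb Z$. In [Q2], $f_{a,m}$ is denoted $y_{a,-m}$. The relations are
$$S_{ab}(f_{a,m},f_{b,m})=0\qquad(a\ne b), \tag{2}$$
$$f_{a,m}f_{b,p}=q^{-(-1)^{p-m}(\alpha_a,\alpha_b)}f_{b,p}f_{a,m}+\delta_{ab}\delta_{p,m+1}(1-q_a^2)\qquad(m<p). \tag{3}$$

**(F1)** ([JLO]; [KKOP2, Theorem 3.1].) The formulas
$$T_af_{a,m}=f_{a,m+1},\qquad T_af_{b,m}=\tau_{ab}(f_{a,m},f_{b,m})\quad(b\ne a)$$
define automorphisms satisfying the braid relations. For $b\ne a$, the element $T_a^{-1}f_{b,m}$ is also a polynomial in $f_{a,m}$ and $f_{b,m}$.

**(F2)** ([KKOP1, Corollary 4.4].) For fixed $m$, the $f_{a,m}$ generate a copy $\widehat A[m]$ of the algebra $U_q^-$ defined by the Serre relations. For $m\le p$, multiplication $\widehat A[p]\otimes\cdots\otimes\widehat A[m]\to\widehat A$ is injective.

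Let $\widehat A_+$ be generated by the $f_{a,m}$ with $m\geq0$. Relations (3) suffice to order any product, so by (F2) the relations (2), (3) among these generators present $\widehat A_+$.

Filter the subalgebra generated by $\widehat A[0],\dots,\widehat A[p]$ by word length. By (F2), the associated graded algebra is a bicharacter twist of the domain $U_q^-(C\oplus\dots\oplus C)$. Hence $\widehat A_+$ is a domain. In finite type these subalgebras have polynomial growth, so $\widehat A_+$ is an Ore domain and has a skew field of fractions.

### The seed of a word

Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. Let $k^-$ and $k^+$ be the previous and next positions of the letter $i_k$, or $0$ and $\infty$ if these do not exist. Let $k(b)$ be the last position $\le k$ of the letter $b$, or $0$ if there is none.

Let $\mathcal F(\mathbf i)$ be the skew field of fractions of the quantum torus with generators $t_1,\dots,t_\ell$ and relations
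$$t_jt_k=q^{-(\beta_j,\beta_k)}t_kt_j\qquad(j<k). \tag{4}$$
Give $t_k$ the weight $\beta_k$. The initial cluster is $x_k=[x_{k^-}t_k]$, where $x_0=1$. The vertex $k$ is frozen if $k^+=\infty$.

We record column $k$ of the exchange matrix as the Laurent monomial $Y_k=\prod_jx_j^{b_{jk}}$. The matrix of [Q2, (3.1)] is then
$$Y_k=\frac{x_{k^-}N_{k^+}}{x_{k^+}N_k},\qquad N_k=\prod_{b\neq i_k}x_{k(b)}^{-c_{b,i_k}}. \tag{5}$$
As an element of the torus,
$$Y_k=\Big[t_k^{-1}t_{k^+}^{-1}\prod_{k<j<k^+}t_j^{-c_{i_j,i_k}}\Big]. \tag{6}$$

The following standard computation (compare [BZ]) shows that this is a quantum seed.

**Lemma 1.** *Let $\varpi=\varpi_{i_p}$.*

*(a) For $j\le p^+$ we have $\lambda(x_p,t_j)=-(\varpi+w_p\varpi,\beta_j)+2d_{i_p}\delta_{j,p^+}$.*

*(b) Each $Y_k$ has weight $0$, and $\lambda(x_p,Y_k)=-2d_{i_k}\delta_{pk}$.*

*Proof.* We have $w_{k-1}\varpi-w_k\varpi=\delta_{i_k,i_p}\beta_k$ and $(w_{j-1}\varpi+w_j\varpi,\beta_j)=0$. So the sum of the exponents (4) over the factors of $x_p$ telescopes to
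$$\lambda(x_p,t_j)=-(\varpi+w_p\varpi,\beta_j)+\begin{cases}0,&j\le p,\\ 2(w_p\varpi,\beta_j),&j>p.\end{cases}$$
For $p<j\le p^+$ we have $(w_p\varpi,\beta_j)=(\varpi,\alpha_{i_j})$. This gives (a).

Let $k\le p<k^+$. By induction on $p$, the factors of (6) of index $\le p$ have total weight $w_p\alpha_{i_k}$. Taking $p=k^+-1$ shows that $Y_k$ has weight $0$. The displayed formula now gives $\lambda(x_p,Y_k)=-2(\varpi,\alpha_{i_k})$ for $k\le p<k^+$, and $0$ for other $p$. This is (b). ∎

To mutate a seed at $p$, write $Y_p=M_+/M_-$ with coprime monomials $M_\pm$. Replace $x_p$ by
$$x_p^*=[M_+/x_p]+[M_-/x_p].$$
Matrix mutation inverts $Y_p$. In each other column it makes the formal substitution
$$x_p\mapsto M_+/x_p^*\ \text{ if the exponent of $x_p$ is positive},\qquad x_p\mapsto M_-/x_p^*\ \text{ if it is negative}. \tag{7}$$

The $\Bbbk$-algebra $\mathcal A(\mathbf i)$ is generated by all cluster variables, including the frozen ones but not their inverses. The upper cluster algebra $\mathcal U(\mathbf i)$ consists of the elements that are Laurent polynomials over $\Bbbk$ in every cluster, with no negative powers of frozen variables.

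**(F3)** ([BZ]; see [GY1, §2] for non-inverted frozen variables.) Every cluster generates a quantum torus, and mutation preserves the relations $\lambda(x_p,Y_k)=-2d_{i_k}\delta_{pk}$. The Laurent phenomenon $\mathcal A(\mathbf i)\subset\mathcal U(\mathbf i)$ holds.

By (7), the columns keep weight $0$ under mutation, so cluster variables are homogeneous. They are also fixed by the *bar involution*, the anti-automorphism that fixes each $t_k$ and inverts $q^{1/2}$.

Label the $s$-th occurrence of the letter $a$ by $(a,s)$. Let $\Sigma_k$ mutate successively at $(i_k,1),\dots,(i_k,r)$, where $r$ is the number of occurrences of $i_k$ after position $k$. The **fundamental variable** $W_k$ is the variable at $(i_k,1)$ after performing $\Sigma_1,\dots,\Sigma_{k-1}$ in this order.

## 3. The recursion

In §§3–6, $C$ is of finite type and $D$ is the skew field of fractions of $\widehat A_+$. Sections 3–5 use finite type only for the existence of $D$, and §7 removes this restriction.

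A *family* is a collection $g=(g_{a,m})_{a\in J,\,m\ge0}$ of elements of $D$. Write $g_a=g_{a,0}$. Let $g\oplus_au$ be the family obtained by adding $u$ to the single entry $g_a$.

Call $g$ *bosonic* if it satisfies (2) and (3). It then defines a homomorphism $g:\widehat A_+\to D$, and $gT_a$ is again bosonic. Relation (3) forces $g_a\neq0$.

Say that $u\in D$ has *charge $\gamma$ for $g$* if
$$u\,g_{b,m}=q^{-(-1)^m(\gamma,\alpha_b)}g_{b,m}\,u\qquad\text{for all }b,m.$$
Charges add under multiplication, and the elements of a given charge form a vector space.

**Lemma 2.** *Let $u$ have charge $\alpha_a$ for a family $g$. Then, for $b\neq a$,*
$$\tau_{ab}(g_a+u,g_b)=\tau_{ab}(g_a,g_b),\qquad \tau_{ba}(g_b,g_a+u)=\tau_{ba}(g_b,g_a)+[u\,g_b^{-c_{ba}}].$$
*Moreover, $g$ is bosonic if and only if $g\oplus_au$ is.*

*Proof.* Run (1) with $x=g_a$ and $z=g_b$. Then $z_j$ has degree $j$ in $g_a$ and degree $1$ in $g_b$, so $uz_j=q_a^{n-2j}z_ju$. Hence replacing $g_a$ by $g_a+u$ changes no $z_j$. In particular it changes neither $\tau_{ab}$ nor $S_{ab}$.

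Next, $\tau_{ba}$ and $S_{ba}$ are linear in the second argument. Put $n=-c_{ba}$ and $v=q_b$, so that $g_bu=v^{-n}ug_b$. The recursion with $x=g_b$ and $z=u$ gives
$$z_j=\prod_{r=0}^{j-1}(v^{-n}-v^{n-2r})\cdot u\,g_b^{\,j},\qquad v^{-n}-v^{n-2r}=v^{-r}(v^{-1}-v)[n-r]_v .$$
Therefore $S_{ba}(g_b,u)=0$ and $\tau_{ba}(g_b,u)=v^{-n^2/2}ug_b^n=[ug_b^n]$.

Finally, the terms containing $u$ cancel in (3), by the definition of charge. ∎

For a bosonic family $g$, define
$$\boxed{\,g^a=gT_a\oplus_a(-g_a^{-1}).\,}$$
Explicitly, $g^a_{a,m}=g_{a,m+1}-\delta_{m0}\,g_a^{-1}$, and $g^a_{b,m}=\tau_{ab}(g_{a,m},g_{b,m})$ for $b\ne a$.

**Lemma 3.** *The family $g^a$ is bosonic, and $g_a$ has charge $-\alpha_a$ for $g^a$. An element of charge $\gamma$ for $g$ has charge $s_a\gamma$ for $g^a$.*

*Proof.* Apply $T_a$ to relation (3) for $f_{a,-1}$ and $f_{b,m}$, where $m\ge0$. The result is an identity in $\widehat A_+$. Applying $g$ gives
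$$g_a\,(gT_a)_{b,m}=q^{(-1)^m(\alpha_a,\alpha_b)}(gT_a)_{b,m}\,g_a+\delta_{ab}\delta_{m0}(1-q_a^2).$$
Subtracting $g_a^{-1}$ from $(gT_a)_{a,0}$ removes the constant term. So $g_a$ has charge $-\alpha_a$ for $g^a$.

Thus $g_a^{-1}$ has charge $\alpha_a$ for $g^a$. Since $g^a\oplus_ag_a^{-1}=gT_a$ is bosonic, so is $g^a$, by Lemma 2.

For the last claim, give the symbol $g_{b,m}$ the weight $(-1)^m\alpha_b$. The expression defining $g^a_{b,m}$ is then homogeneous of weight $(-1)^ms_a\alpha_b$. ∎

Given a bosonic family $g$ and a word $\mathbf i$, put
$$g^{(0)}=g,\qquad t_k=g^{(k-1)}_{i_k},\qquad g^{(k)}=(g^{(k-1)})^{i_k}. \tag{8}$$

**Lemma 4.** *The elements $t_k$ of (8) define an embedding $\kappa_{g,\mathbf i}:\mathcal F(\mathbf i)\to D$.*

*Proof.* By Lemma 3, $t_j$ has charge $w_{k-1}^{-1}\beta_j$ for $g^{(k-1)}$ whenever $j<k$. This gives (4).

It remains to show that the Laurent monomials in $x_1,\dots,x_\ell$ are linearly independent in $D$. Append all letters of $J$ to the word, so that $Y_1,\dots,Y_\ell$ are defined. By Lemma 1(b), these monomials are joint eigenvectors for conjugation by the $Y_k$, with distinct systems of eigenvalues. ∎

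For example, let $\mathbf i=(a,a)$ and $g=f$. Then $t_1=f_{a,0}$ and $t_2=f_{a,1}-f_{a,0}^{-1}$. The exchange relation gives $W_2=t_2+t_1^{-1}=f_{a,1}=P_2$.

## 4. The main formula

**Proposition 5.** *For every bosonic family $g$ and every word $\mathbf i$, we have $\kappa_{g,\mathbf i}(W_k)=g(P_k)$ for all $k$.*

*Proof.* We use induction on $\ell$, for all $g$ at once, and identify $\mathcal F(\mathbf i)$ with its image in $D$. The case $k=1$ holds by definition.

Put $a=i_1$. Run the recursion (8) for the family $gT_a$ and the word $\tilde{\mathbf i}=(i_2,\dots,i_\ell)$, keeping the positions $2,\dots,\ell$. Call the results $\tilde g^{(k)},\tilde t_k,\tilde x_k$, with $\tilde g^{(1)}=gT_a$ and $\tilde x_1=1$. We show that $\Sigma_1$ produces this second seed.

**Step 1: the two recursions differ in one entry.** We claim that
$$\tilde g^{(k)}=g^{(k)}\oplus_au_k,$$
where $u_k$ has charge $\alpha_a$ for $g^{(k)}$. Here $u_1=t_1^{-1}$, and for $k\ge2$,
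$$\begin{aligned}
i_k\ne a:&\qquad \tilde t_k=t_k, & u_k&=[u_{k-1}\,t_k^{-c_{i_k,a}}],\\
i_k=a:&\qquad \tilde t_k=t_k+u_{k-1}, & u_k&=t_k^{-1}-\tilde t_k^{-1}.
\end{aligned} \tag{9}$$

For $k=1$ this follows from the definition of $g^a$ and Lemma 3. For $k\ge2$, the formulas follow by inserting Lemma 2 into the explicit form of the recursion.

By Lemma 3, $t_k$ and $u_{k-1}$ have charges $-\alpha_{i_k}$ and $s_{i_k}\alpha_a$ for $g^{(k)}$. If $i_k\neq a$, then $u_k$ has charge $s_{i_k}\alpha_a+c_{i_k,a}\alpha_{i_k}=\alpha_a$. If $i_k=a$, then $t_k$ and $\tilde t_k$ both have charge $-\alpha_a$, so again $u_k$ has charge $\alpha_a$.

In particular, $\tilde x_k=x_k$ whenever $i_k\ne a$.

**Step 2: the exchange matrix.** This is the usual computation behind $T$-systems [GLS, SW]. Let $1=k_1<\dots<k_n$ be the positions of $a$. Put $X_s=x_{k_s}$ and $L_s=N_{k_s}$. For $1\le s<n$, let $X_s^*$ be the variable created by the $s$-th mutation of $\Sigma_1$. Set $X_0=X_0^*=1$, and note that $L_1=1$.

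By (7) and induction on $s$, column $k_s$ changes only at mutations $s-1$, $s$ and $s+1$, when these exist:
$$\frac{X_{s-1}L_{s+1}}{X_{s+1}L_s}\ \longmapsto\ \frac{L_{s+1}}{X^*_{s-1}X_{s+1}}\ \longmapsto\ \frac{X^*_{s-1}X_{s+1}}{L_{s+1}}\ \longmapsto\ \frac{X^*_{s-1}L_{s+2}}{X^*_{s+1}L_{s+1}} .$$
Thus
$$X_s^*=[X_{s-1}^*X_{s+1}/X_s]+[L_{s+1}/X_s]. \tag{10}$$

A column with letter $b\neq a$ involves the $X_s$ only through a factor $(X_r/X_{r'})^{-c_{ab}}$ with $1\le r'\le r$. Mutations $r',\dots,r-1$ successively substitute $X_s\mapsto X_{s-1}^*X_{s+1}/X_s^*$ in the denominator. The factor telescopes to $(X^*_{r-1}/X^*_{r'-1})^{-c_{ab}}$.

So after $\Sigma_1$, the columns other than $k_{n-1}$ are exactly the columns (5) of $\tilde{\mathbf i}$, with $X_{s-1}^*$ in the place of $\tilde x_{k_s}$.

**Step 3: the variables.** We prove by induction on $s$ that
$$\tilde x_{k_s}=X_{s-1}^*,\qquad u_{k_s}=\Big[\frac{L_s}{X_sX_{s-1}^*}\Big].$$
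Both hold for $s=1$. Assume them for some $s<n$, and put $k=k_{s+1}$. By (9),
$$u_{k-1}=\Big[\frac{L_{s+1}}{X_sX^*_{s-1}}\Big],\qquad \tilde t_k=\Big[\frac{X_{s+1}}{X_s}\Big]+\Big[\frac{L_{s+1}}{X_sX^*_{s-1}}\Big].$$
These are monomials in the cluster reached after $s-1$ mutations. The ratio of the two summands is, up to a scalar, column $k_s$ of that seed. It commutes with $X_{s-1}^*$ by (F3). Hence $\tilde x_k=[X_{s-1}^*\tilde t_k]$ can be computed term by term, and it equals $X_s^*$ by (10).

Next, $u_k=t_k^{-1}u_{k-1}\tilde t_k^{-1}$ and $\tilde t_k=[X_s^*/X_{s-1}^*]$. So $u_k$ is a power of $q^{1/2}$ times $[L_{s+1}/(X_{s+1}X_s^*)]$. That factor is $1$, because $u_k=t_k^{-1}-\tilde t_k^{-1}$ is bar-invariant.

**Step 4: conclusion.** By Steps 2 and 3, the seed obtained after $\Sigma_1$ contains the seed of $(gT_a,\tilde{\mathbf i})$, with the same vertex labels $(b,s)$. The sequences $\Sigma_2,\Sigma_3,\dots$ are exactly those defining the fundamental variables of $\tilde{\mathbf i}$. By induction, for $k\ge 2$,
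$$W_k=(gT_a)\big(T_{i_2}\cdots T_{i_{k-1}}f_{i_k,0}\big)=g(P_k).\qquad∎$$

By (9), $\tilde t_k-t_k$ lies in the skew field generated by $t_1,\dots,t_{k-1}$, and it vanishes if $i_k\ne i_1$. Removing the first $k-1$ letters one at a time therefore gives
$$W_k\in t_k+\mathcal F(i_1,\dots,i_{k-1}),\qquad\text{and}\qquad W_k=t_k\ \text{ if }k^-=0. \tag{11}$$

## 5. Proof of Theorem A

Put $\kappa_{\mathbf i}=\kappa_{f,\mathbf i}$. It is injective and sends $W_k$ to $P_k$. It is compatible with passing to a prefix of $\mathbf i$, and hence so are the $W_k$. It remains to prove
$$\mathcal A(\mathbf i)=\mathcal U(\mathbf i)=\bigoplus\Bbbk\,W_1^{n_1}\cdots W_\ell^{n_\ell},$$
which also shows that $\kappa_{\mathbf i}(\mathcal A(\mathbf i))\subset\widehat A$.

Use induction on $\ell$. Let $\mathbf j=(i_1,\dots,i_{\ell-1})$ and $p=\ell^-$. The columns of $\mathbf i$ are those of $\mathbf j$, together with column $p$ if $p>0$. Only column $p$ contains $x_\ell$, with exponent $-1$. This persists under mutations of the seed of $\mathbf j$. Thus adding $x_\ell$ to any cluster of $\mathbf j$ gives a cluster of $\mathbf i$, and $\mathcal A(\mathbf j)\subset\mathcal A(\mathbf i)$.

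Write $0\ne z\in\mathcal U(\mathbf i)$ as $z=\sum_{r=0}^nz_rt_\ell^r$, with $z_r\in\mathcal F(\mathbf j)$ and $z_n\neq0$. We claim that $z_n\in\mathcal U(\mathbf j)$.

Fix a cluster of $\mathbf j$. Since $t_\ell=[x_\ell/x_p]$, the element $z_n$ is Laurent in this cluster. The only frozen variable that might occur with a negative exponent is $x_p$, so assume $p>0$.

Mutate the extended cluster at $p$ and expand $z=\sum_re_r(x_p^*)^r$. The $e_r$ involve only the other variables and are polynomial in $x_\ell$. We have $(x_p^*)^r=Q_rx_p^{-r}$, where $Q_r$ is a rational expression in the other variables. For $r\geq0$ it is a polynomial of degree $r$ in $x_\ell$.

Since $z=\sum_re_rQ_rx_p^{-r}$ has degree $n$ in $x_\ell$, we get $e_r=0$ for $r>n$. So $x_p$ has exponent at least $-n$ in $z$, and hence at least $0$ in $z_n$. This proves the claim.

By induction, $z_n\in\mathcal A(\mathbf j)$. By (F3) and (11), $z-z_nW_\ell^n$ lies in $\mathcal U(\mathbf i)$ and has smaller degree in $t_\ell$. Therefore
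$$\mathcal U(\mathbf i)=\bigoplus_{n\ge0}\mathcal A(\mathbf j)W_\ell^n\subset\mathcal A(\mathbf i)\subset\mathcal U(\mathbf i).\qquad∎$$

## 6. Braid moves and Qin's theorem

We now match $\kappa_{\mathbf i}$ with the particular map in Qin's statement. We use one standard property of Lusztig's root vectors.

**(F4)** If $\mathbf i$ is reduced, then $P_k$ is a polynomial in $f_{i_1,0},\dots,f_{i_k,0}$. If moreover $\beta_k=\alpha_b$, then $P_k=f_{b,0}$.

This is [Ja, Proposition 8.20]. It applies because, after rescaling the generators, $T_a$ acts on such root vectors as Lusztig's symmetry does ([OP, §4]; [KKOP2, §3]).

### Proof of Theorem B

Let $\mathbf i=\mathbf u\mathbf v\mathbf w$ and $\mathbf i'=\mathbf u\mathbf v'\mathbf w$. Here $\mathbf v=(a,b,a,\dots)$ and $\mathbf v'=(b,a,b,\dots)$ have length $m\in\{2,3,4,6\}$, the order of $s_as_b$. Let $e$ be the length of $\mathbf u$, and put $E=\{e+1,\dots,e+m-2\}$.

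The map $\mu^*$ is defined by a sequence of mutations in $E$, followed by a relabelling [SW, Proposition 3.7]. The relabelling permutes $E$, swaps $e+m-1$ with $e+m$, and fixes the other vertices. Together they carry the exchange matrix and symmetrizers of $\mathbf i$ to those of $\mathbf i'$. For $m=3$ there is one mutation. We use nothing else about the sequence.

Let $(z_r)$ be the resulting cluster of $\mathcal A(\mathbf i)$, and mark the objects of $\mathbf i'$ with primes. Embed both skew fields in $D$ using a bosonic family $g$. We show that $z_r=x_r'$ for all $r$. This proves both that $\mu^*:x_r'\mapsto z_r$ respects the quantizations and that $\kappa_{g,\mathbf i'}=\kappa_{g,\mathbf i}\,\mu^*$.

**Step 1: $\mathbf u$ and $\mathbf w$ are empty.** By Proposition 5 and (F4),
$$W_1=W_m'=g_a,\qquad W_m=W_1'=g_b.$$

Suppose $m=3$. Then $z_1=W_3=g_b=x_1'$. With $v=q_a=q_b$, the exchange relation gives
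$$g_ag_b=v^{1/2}x_3+v^{-1/2}x_2,\qquad g_bg_a=v^{-1/2}x_3+v^{1/2}x_2 .$$
These equations determine $x_2$ and $x_3$. Exchanging $a$ and $b$ shows that $x_2'=x_3$ and $x_3'=x_2$, as required.

Suppose $m$ is even. Then $w_m$ acts by $-1$ on $\alpha_a$ and $\alpha_b$, so the frozen variables are central by Lemma 1(a). By Lemma 1(b), no nontrivial Laurent monomial in the $Y_k'$ is central. So none involves only frozen variables. This means that the $E\times E$ block of $(b'_{rk})$ is invertible, which gives:

> (∗) If a function $\psi$ from the vertices to a $\mathbb Q$-vector space vanishes outside $E$, and $\sum_rb'_{rk}\psi(r)=0$ for all $k\in E$, then $\psi=0$.

In both seeds, the frozen variable with letter $i$ has weight $\varpi_i-w_m\varpi_i$. By Lemma 1(b) and (F3), we may therefore apply (∗) to $\operatorname{wt}z_r-\operatorname{wt}x_r'$ and, for each $p$, to $\lambda(z_p,z_r)-\lambda(x_p',x_r')$. Hence $x_r'\mapsto z_r$ extends to an isomorphism $\phi:\mathcal A(\mathbf v')\to\mathcal A(\mathbf v)$ that preserves weights and cluster variables.

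By §5 and (F4), both algebras span $K\langle g_a,g_b\rangle$ over $K$. Its weight spaces of weights $\alpha_a$ and $\alpha_b$ are lines. So $\phi$ rescales the cluster variables $g_a$ and $g_b$.

Proportional cluster variables are equal. Indeed, each is Laurent over $\Bbbk$ in a cluster containing the other, so their ratio is a unit of $\Bbbk$. Bar-invariance makes it $\pm1$. The sign is $+$, because the exchange relations make every cluster variable positive at $q^{1/2}=x_1=\dots=x_m=1$. Thus $\phi$ is the identity, and $z_r=x'_r$.

**Step 2: positions $r\le e+m$ in general.** There is nothing to prove for $r\le e$. Let $\deg$ denote the multidegree in $t_1,\dots,t_e$. The columns in $E$ have degree $0$ by (6), and deleting $x_1,\dots,x_e$ from them gives the columns of $\mathbf v$. Both properties persist under mutation in $E$.

Apply Step 1 to the family $g^{(e)}$, and mark its objects with $\circ$. For $e<r\le e+m$, the recursion gives $x_r=[x_{e(i_r)}x_r^\circ]$, and similarly for $\mathbf i'$.

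In each exchange relation, the two terms contain the same monomial in $t_1,\dots,t_e$. They also have the same weight, so this monomial factors out by (4). By induction along the mutations,
$$z_r=[t^{\deg z_r}z_r^\circ],\qquad\text{while}\qquad x_r'=[t^{\deg x_r'}x_r'^{\circ}]\quad\text{and}\quad z_r^\circ=x_r'^{\circ}.$$

It remains to compare degrees. They agree outside $E$. For even $m$ they agree on $E$ by (∗). For $m=3$, one term of $z_{e+1}$ is $[x_{e(a)}x_{e+2}/x_{e+1}]$, whose degree is $\deg x_{e(b)}=\deg x_{e+1}'$.

**Step 3: positions $k>e+m$.** We show that $x_k=x_k'$ by induction on $k$. Proposition 5 and the braid relations give $W_k=W_k'$. If $k^-=0$, we are done by (11).

Otherwise put $p=k^-$ and $\rho=-(\varpi_{i_k}+w_{k-1}\varpi_{i_k},\beta_k)$. By (11) and (F3), $W_k-t_k$ is a Laurent polynomial in $t_1,\dots,t_{k-1}$ of weight $\beta_k$. Lemma 1(a) gives
$$x_pW_kx_p^{-1}-q^\rho W_k=q^\rho(q_{i_k}^2-1)\,t_k .$$
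The number $\rho$, the element $W_k$ and the preceding variable $x_p$ with letter $i_k$ are the same for both words. Hence $t_k=t_k'$ and $x_k=x_k'$. ∎

### Proof of Qin's theorem

We first recall the conventions of [Q2]. The seed of $\mathbf c^{2nh}$ is quantized there by a form defined through the inverse deformed Cartan matrix. Expressed in terms of roots, that form is (4); see [HL, §3] for type $ADE$ and [KO] for all finite types.

Define $\nu$ by $w_0\alpha_a=-\alpha_{\nu(a)}$, where $w_0$ now denotes the longest element, of length $l$. Up to commutation moves, which only renumber the $W_k$ and $P_k$,
$$\mathbf c^{2nh}=(\boldsymbol\gamma,\nu\boldsymbol\gamma,\dots,\nu^{4n-1}\boldsymbol\gamma),$$
where $\boldsymbol\gamma$ is a $\mathbf c$-adapted reduced word for $w_0$. Over $K$, the map $\kappa$ is the isomorphism onto $K\langle f_{b,s}:b\in J,\ 0\le s<4n\rangle$ specified by
$$\kappa(W_{sl+j})=f_{b,s}\qquad\text{whenever }1\le j\le l\text{ and }\beta_j=\alpha_b. \tag{12}$$

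Since $s_{\nu(a)}w_0\,\alpha_a=\alpha_{\nu(a)}$, and the braid operators commute with shifting the second index, (F4) gives
$$T_\Delta f_{a,s}=T_{\nu(a)}f_{\nu(a),s}=f_{\nu(a),s+1}.$$
For $j$ as in (12), another application of (F4) gives
$$P_{sl+j}=T_\Delta^s\,f_{\nu^s(b),0}=f_{b,s}.$$

By Theorem A, $\kappa$ and $\kappa_{\mathbf c^{2nh}}$ agree on the elements in (12). These generate the algebra over $K$, so $\kappa=\kappa_{\mathbf c^{2nh}}$. By Theorem B, $\kappa\mu^*=\kappa_{\boldsymbol\zeta}$, which restricts to $\kappa_{\mathbf i}$. Hence $\kappa\mu^*(W_k)=P_k$. ∎

## 7. Theorem A in arbitrary symmetrizable type

Outside finite type we replace $D$ by a localization adapted to the word. Lemmas 2 and 3 hold in any $K$-algebra in which the required inverse exists.

Fix $\mathbf i$, append all letters of $J$ as in Lemma 4, and let $L$ be the new length. We construct domains $\widehat A_+=R_0\subset\dots\subset R_L$ such that $R_k$ is generated by $t_1^{\pm1},\dots,t_k^{\pm1}$ and the entries of $f^{(k)}$.

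Given $R=R_{k-1}$, put $g=f^{(k-1)}$, $a=i_k$ and $t=t_k=g_a$. By (2), (3) and (4), each generator $z$ of $R$ is killed by a product of operators $z\mapsto tz-q^rzt$. Iterating this relation, for every $n$ there is an $N$ with $t^Nz\in Rt^n$ and $zt^N\in t^nR$. This property passes to sums and products, so the powers of $t$ form an Ore set.

Put $R_k=R[t^{-1}]$. By the description of $T_a^{-1}$ in (F1), the entries of $g$ are polynomials in $t$ and the entries of $gT_a=g^a\oplus_at^{-1}$. So $R_k$ has the required generators.

The $t_k^{\pm1}$ generate a Noetherian domain $\mathcal T\subset R_L$. Every entry $z$ of $f^{(L)}$ satisfies $z\mathcal T=\mathcal Tz$. Hence $\mathcal T\setminus\{0\}$ is an Ore set in $R_L$. Let $D$ be the localization at this set. It contains both $\widehat A_+$ and the skew field $\operatorname{Frac}\mathcal T$.

Now apply §§3–5, starting from $g=f$. By (9), all the elements $t_k,\tilde t_k,u_k$ met in the induction lie in $\operatorname{Frac}\mathcal T$. Each $\tilde t_k$ is nonzero by (3). So every inverse used there exists in $D$, and the proof of Theorem A goes through unchanged. ∎

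## References

- [Be] A. Berenstein, *Group-like elements in quantum groups, and Feigin's conjecture*, arXiv:q-alg/9605016.
- [BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).
- [Bi1] Y. Bi, *On cluster structures of bosonic extensions*, arXiv:2506.00882.
- [Bi2] Y. Bi, *Quantum cluster structures on bosonic extensions*, arXiv:2610.40058.
- [Ca] G. Cauchon, *Effacement des dérivations et spectres premiers des algèbres quantiques*, J. Algebra 260 (2003).
- [FHOO] R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, *Isomorphisms among quantum Grothendieck rings and cluster algebras*, arXiv:2304.02562.
- [GeY] J. Geiger, M. Yakimov, *Quantum Schubert cells via representation theory and ring theory*, arXiv:1203.3780.
- [GLS] C. Geiss, B. Leclerc, J. Schröer, *Kac–Moody groups and cluster algebras*, Adv. Math. 228 (2011).
- [GY1] K. Goodearl, M. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, Mem. Amer. Math. Soc. 247 (2017).
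- [GY2] K. Goodearl, M. Yakimov, *Integral quantum cluster structures*, Duke Math. J. 170 (2021).
- [HL] D. Hernandez, B. Leclerc, *Quantum Grothendieck rings and derived Hall algebras*, J. Reine Angew. Math. 701 (2015).
- [Ja] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.
- [JLO] I.-S. Jang, K.-H. Lee, S.-j. Oh, *Braid group action on quantum virtual Grothendieck ring through constructing presentations*, arXiv:2305.19471.
- [KKOP1] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Global bases for bosonic extensions of quantum unipotent coordinate rings*, arXiv:2406.13160.
- [KKOP2] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Braid symmetries on bosonic extensions*, arXiv:2408.07312.
- [KKOP3] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras III*, arXiv:2509.14552.
- [KO] M. Kashiwara, S.-j. Oh, *The $(q,t)$-Cartan matrix specialized at $q=1$ and its applications*, Math. Z. 303 (2023).
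- [LO] K.-H. Lee, S.-j. Oh, *Quantum cluster algebra, braid moves and quantum virtual Grothendieck ring*, arXiv:2402.08140.
- [LY] T. Lenagan, M. Yakimov, *Prime factors of quantum Schubert cell algebras and clusters for quantum Richardson varieties*, arXiv:1503.06297.
- [OP] S.-j. Oh, E. Park, *PBW theory for bosonic extensions of quantum groups*, arXiv:2401.04878.
- [Q1] F. Qin, *Analogs of the dual canonical bases for cluster algebras from Lie theory*, arXiv:2407.02480.
- [Q2] F. Qin, *Based cluster algebras of infinite rank*, arXiv:2409.02881.
- [SW] L. Shen, D. Weng, *Cluster structures on double Bott–Samelson cells*, arXiv:1904.07992.
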